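\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LD}{\mathbf{L}\Delta^*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\hatat}{\widehat{\operatorname{at}}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}

\title[Bar resolution and the boundary-bulk map]{Bar resolution and the boundary-bulk map for global matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kim--Polishchuk formula for the boundary-bulk map of a global matrix factorization. The bar resolution of a factorization has a global connection. When computed with this connection, the exponential of the Atiyah class is given by the Hochschild--Kostant--Rosenberg formula, and the theorem becomes an equality of chain maps.
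\end{abstract}

\maketitle

\section*{Introduction}

If a complex $(E,\de)$ of vector bundles has a connection $\nabla$, then its Atiyah class \cite{Atiyah} is represented by the commutator of $\nabla$ and $\de$. On a non-affine variety such a connection rarely exists. However, the terms of the bar resolution of $E$ have the form $\OO_X\ot_kV$, so they always carry the connection $d\ot\id$. In this note we use this observation to reprove the main theorem of Kim and Polishchuk \cite{KP}.

Let $X$ be a smooth scheme of dimension $n$ over a field $k$ of characteristic $0$, and let $w$ be a function on $X$. Consider the $\Z/2$-graded complexes
$$\Om_w=(\Om^\bullet_X,\,dw\wedge),\qquad L=\OO_X\,t\oplus\Om^1_X,$$
where $t$ is even, $1$-forms are odd, and the differential of $L$ sends $t$ to $dw$. There is an isomorphism of complexes
\begin{equation}\label{rho-eq}
\rho:S^nL\to\Om_w,\qquad t^{n-q}\alpha\mapsto\frac{(n-q)!}{n!}\,\alpha\quad(\alpha\in\Om^q_X).
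\end{equation}
The Atiyah class of a matrix factorization $E$ of $w$ is a morphism $\hatat(E):E\to L\ot E$ in the derived category (see Sec.~\ref{def-sec}). Its exponential is defined in \cite{KP} as the composition
\begin{equation}\label{exp-eq}
\exp(\at(E)):E\longrightarrow L^{\ot n}\ot E\longrightarrow S^nL\ot E\xrightarrow{\rho\ot\id}\Om_w\ot E,
\end{equation}
in which the first arrow is the $n$-fold iterate of $\hatat(E)$.

\begin{thmA}[Kim--Polishchuk]
Suppose that $w$ vanishes at all of its critical points, and identify $HH_*(\MF(w))$ with $H^*(X,\Om_w)$ by the Hochschild--Kostant--Rosenberg (HKR) isomorphism. Then for every matrix factorization $E$ of $w$, the boundary-bulk map
$$\Hom^*_{\MF(w)}(E,E)\to HH_*(\MF(w))$$
is obtained by applying $H^*(X,-)$ to the morphism
$$\sEnd(E)\to\Om_w,\qquad x\mapsto\str(\exp(\at(E))\cdot x)$$
of the $\Z/2$-graded derived category of $X$.
\end{thmA}

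Two identifications of $HH_*(\MF(w))$ with $H^*(X,\Om_w)$ appear in \cite{KP}: the HKR-isomorphism and an abstract one. We recover their equality in Sec.~\ref{abs-sec}, so the theorem is obtained for both. We do not discuss the graded variant \cite[Theorem B]{KP}.

The local case of the formula is due to Polishchuk and Vaintrob \cite{PV}, and the first global formula to Platt \cite{Platt}. The proof in \cite{KP} builds on the Lie-theoretic ideas of Markarian \cite{Markarian}. It constructs the abstract identification from an action of $L^\vee$ and a duality between Hochschild homology and cohomology, and compares it with the HKR-isomorphism. It then proves an identity for the universal Atiyah class and transfers it to $E$ by Fourier--Mukai functors and adjunctions. A later approach \cite{CKK,CKS} constructs a trace on the entire Hochschild complex of a \v{C}ech model of $\MF(w)$. It is longer, but also applies to negative cyclic homology and to stacks.

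Our proof consists of one computation on the bar resolution of $E$. Only one term of the bar differential fails to commute with $d\ot\id$. So $\hatat(E)$ is a sum of two explicit operators, and its $n$th iterate is found by the binomial formula. The factor in \eqref{rho-eq} turns $\binom nq$ into $1/q!$, which gives the HKR formula. Theorem A is then a strictly commutative square of complexes on $X$. We work with truncations of the bar resolution, so no completions or infinite totalizations are needed. The outside input is the description of the categorical trace by restriction to the diagonal (Sec.~\ref{gen-sec}), which is also the starting point in \cite{KP}, and the classical HKR theorem.

Several ingredients are known. Buchweitz and Flenner compute Atiyah classes with connections on resolutions \cite{BF1}, and use the exponential to decompose Hochschild homology \cite{BF2}. Lemma~\ref{conn-lem} is a variant of the commutator formulas of \cite{DM}, \cite{Platt} and \cite[Prop.~1.3]{KP}. For the diagonal, the statement of Lemma~\ref{key-lem} is due to C\u{a}ld\u{a}raru \cite[Prop.~4.4]{Cal} when $w=0$, and to \cite{KP} in general. In that case the operator $\theta$ of our proof already occurs in the proofs of \cite[Theorems 2.2 and 2.5]{KP}, where it is identified by comparing two resolutions of the diagonal (see also \cite{Ram}). Over polynomial rings, Carqueville and Murfet \cite{CM} lift evaluation maps to the bar complex by means of associative Atiyah classes. What we add is the use of $d\ot\id$ on the truncated bar resolutions of $E$ itself, which leads to the theorem directly.

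\medskip

\noindent
{\it Conventions and notation}.
We write $\OO=\OO_X$, $\OO^e=\OO\ot_k\OO$ (a sheaf on $X$), and $\tilde w=w\ot1-1\ot w$. Unmarked tensor products of sheaves are over $\OO$, and their differentials follow the Koszul sign rule. A {\it factorization} is a $\Z/2$-graded $\OO$-module, not necessarily quasicoherent, with an odd endomorphism $\de$ such that $\de^2=w$. {\it Bimodule factorizations} are defined in the same way using $(\OO^e,\tilde w)$. A map is {\it closed} if it is even, linear and commutes with $\de$.

The derived category of either kind of factorizations is the quotient of the homotopy category by the thick subcategory generated by totalizations of short exact sequences. Tensoring with a flat object is exact, so it descends to this category. In particular, for a matrix factorization $E$ we get a functor $-\ot E^\vee$ from the derived category of factorizations to $D(X)$, the $\Z/2$-graded derived category of $\OO$-modules. Hochschild homology of $\MF(w)$ is understood in the $\Z/2$-graded sense.

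\section{Atiyah class and connections}

In this section and the next, $F$ is either a factorization or a bimodule factorization. In the second case the constructions use the left $\OO$-module structure, and all maps commute with the right one.

\subsection{Definition}\label{def-sec}
We spell out the definition of \cite[Sec.~1.1]{KP}. Let $\mathcal I=\ker(\OO^e\to\OO)$. The sheaf of first jets $J(F)=(\OO^e/\mathcal I^2)\ot F$ fits into an exact sequence
$$0\to\Om^1_X\ot F\to J(F)\xrightarrow{\ p\ }F\to0.$$
The map $j(f)=1\ot f$ is a $k$-linear section of $p$, and
\begin{equation}\label{jet-eq}
j(af)=a\,j(f)-da\ot f.
\end{equation}
Let $\de'$ be the operator on $J(F)$ induced by $\de$, so that $\de'j=j\de$ and $\de'(\alpha\ot f)=\alpha\ot\de f$ for $\alpha\in\Om^1_X$. Put
$$\hat J(F)=J(F)\oplus F[1],\qquad \de(u,f)=(\de'u-dw\ot f,\ -p(u)-\de f).$$
There is an exact sequence of factorizations, functorial in $F$,
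$$0\to(L\ot F)[1]\xrightarrow{\ \iota\ }\hat J(F)\xrightarrow{(p,0)}F\to0,$$
where $\iota(t\ot f+\eta)=(\eta,f)$ for $\eta\in\Om^1_X\ot F$. The class $\hatat(F)$ is its connecting morphism. In other words, it is given by the two projections
\begin{equation}\label{roof-eq}
F\xleftarrow{\ \sim\ }\operatorname{Cone}(\iota)\longrightarrow L\ot F,
\end{equation}
where $\operatorname{Cone}(\iota)=\hat J(F)\oplus(L\ot F)$ has the differential $(y,z)\mapsto(\de y+\iota z,\de z)$. We define $\exp(\at(F))$ as in \eqref{exp-eq}.

\subsection{Representative given by a connection}
Let $\pi:F'\to F$ be a closed map. A {\it connection along $\pi$} is a pair of $k$-linear maps $\nabla:F'_i\to\Om^1_X\ot F_i$, $i\in\Z/2$, such that $\nabla(ax)=a\nabla x+da\ot\pi x$.

\begin{lem}\label{conn-lem}
If $\nabla$ is a connection along $\pi$, then
$$\theta=t\ot\pi+(\nabla\de-\de'\nabla):F'\to L\ot F$$
is a closed map representing $\hatat(F)\circ\pi$.
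\end{lem}

\begin{proof}
By \eqref{jet-eq}, the map $s=(j\pi+\nabla,0):F'\to\hat J(F)$ is $\OO$-linear. It lifts $\pi$, and
$$s\de-\de s=(\nabla\de-\de'\nabla,\ \pi)=\iota\theta.$$
Since $s$ commutes with $\de^2$, while $\iota$ is injective and anticommutes with $\de$, it follows that $\theta$ is closed. Hence $(s,\theta):F'\to\operatorname{Cone}(\iota)$ is closed. Its compositions with the arrows of \eqref{roof-eq} are $\pi$ and $\theta$.
\end{proof}

\section{Bar resolution}

\subsection{Truncations}
For $q\ge0$ let $B_q=\OO^{\ot_k(q+1)}\ot_kF$. We denote its decomposable sections by $a_0[a_1|\cdots|a_q]f$ and call them words of length $q$. Such a word has parity $q+|f|$, and $\OO$ acts on the left through $a_0$. As usual (cf.\ \cite[Sec.~3]{LP}), we equip $B=\bigoplus_qB_q$ with the operator $\de=b+b_w+b_\de$, where for $x=a_0[a_1|\cdots|a_q]f$,
\begin{align*}
b\,x={}&a_0a_1[a_2|\cdots|a_q]f+\sum_{i=1}^{q-1}(-1)^ia_0[a_1|\cdots|a_ia_{i+1}|\cdots|a_q]f\\
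&+(-1)^qa_0[a_1|\cdots|a_{q-1}]a_qf,\\
b_wx={}&\sum_{i=0}^q(-1)^ia_0[a_1|\cdots|a_i|w|a_{i+1}|\cdots|a_q]f,\\
b_\de x={}&(-1)^qa_0[a_1|\cdots|a_q]\de f,
\end{align*}
and $b=0$ on $B_0$. One has $b^2=b_w^2=0$, the operator $b_\de$ anticommutes with $b$ and $b_w$, and $(bb_w+b_wb)x=wx-a_0[a_1|\cdots|a_q]wf$. Thus $B$ is a factorization of the same kind as $F$. The complex $(B_\bullet,b)$, with the augmentation $a_0[\,]f\mapsto a_0f$, is the ordinary bar resolution of the module $F$.

The subsheaf $bB_{m+1}\oplus\bigoplus_{q>m}B_q$ is preserved by $\de$. The quotient
$$P_m(F)=B_0\oplus\cdots\oplus B_{m-1}\oplus B_m/bB_{m+1}$$
is therefore a factorization, functorial in $F$, and $P_0(F)=F$. We denote by $\pi:P_{m+1}(F)\to P_m(F)$ and $\epsilon:P_n(F)\to F$ the projections.

\begin{lem}\label{res-lem}
(i) The maps $\pi$, and hence $\epsilon$, are invertible in the derived category.

\noindent
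(ii) If $F$ is the bimodule factorization $\OO$ (with $\de=0$), or $E\ot_kE^\vee$ for a matrix factorization $E$, then $P_n(F)$ is flat over $\OO^e$.
\end{lem}

\begin{proof}
(i) The map $\pi$ is surjective with kernel $bB_{m+1}\oplus B_{m+1}/bB_{m+2}$, and $b$ maps the second summand isomorphically onto the first. Let $\kappa$ be the inverse isomorphism, extended by zero to the second summand. Then $b\kappa+\kappa b=\id$ and $b_\de\kappa+\kappa b_\de=0$. The operators $b_w\kappa$ and $\kappa b_w$ raise the length by two, so they vanish. Thus $\kappa$ contracts $\ker\pi$.

(ii) In both cases $F$ is locally free as a right $\OO$-module, so every $B_q$ is flat over $\OO^e$. Also, $F$ has flat dimension at most $n$ over $\OO^e$: the diagonal is a regular embedding of codimension $n$, and $E\ot_kE^\vee$ is locally free. Hence the $n$th syzygy $B_n/bB_{n+1}$ is flat.
\end{proof}

\subsection{Key lemma}

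\begin{lem}\label{key-lem}
The formula
$$h_F(a_0[a_1|\cdots|a_q]f)=\frac1{q!}\,a_0\,da_1\wedge\cdots\wedge da_q\ot f$$
defines a closed map $h_F:P_n(F)\to\Om_w\ot F$, and $\exp(\at(F))=h_F\circ\epsilon^{-1}$.
\end{lem}

\begin{proof}
Consider the connection on $B$ given by
$$\nabla(a_0[a_1|\cdots|a_q]f)=da_0\ot1[a_1|\cdots|a_q]f.$$
Apart from the first term of $b$, every term of $\de$ acts as the identity on the factor $a_0$, and so commutes with $\nabla$. Since $d(a_0a_1)-a_1da_0=a_0da_1$, the operator $\sigma=\nabla\de-\de'\nabla$ is
$$\sigma(a_0[a_1|\cdots|a_q]f)=a_0\,da_1\ot1[a_2|\cdots|a_q]f,\qquad\sigma(B_0)=0.$$

The kernel of $B\to P_{m+1}(F)$ lies in $\bigoplus_{q>m}B_q$, which maps to zero in $P_m(F)$. As $\nabla$ preserves the length, it induces a connection along $\pi:P_{m+1}(F)\to P_m(F)$. By Lemma~\ref{conn-lem} and the functoriality of $\hatat$, the closed map
$$\theta=t\ot\pi+\sigma:P_{m+1}(F)\to L\ot P_m(F)$$
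becomes $\hatat(F)$ when both truncations are identified with $F$. So the $n$-fold iterate of $\hatat(F)$, precomposed with $\epsilon$, is
$$P_n(F)\xrightarrow{\ \theta\ }L\ot P_{n-1}(F)\xrightarrow{\id\ot\theta}\cdots\xrightarrow{\id\ot\theta}L^{\ot n}\ot P_0(F)=L^{\ot n}\ot F.$$

Expand this composition into $2^n$ terms and apply it to a word of length $q$. Since $\sigma$ kills words of length $0$, and words of positive length vanish in $P_0(F)$, only the terms containing $\sigma$ exactly $q$ times survive. They all have the same image in $S^nL\ot F$, because $t$ is even. Their sum is therefore
$$\binom nq\,t^{n-q}\,a_0\,da_1\wedge\cdots\wedge da_q\ot f.$$
Applying $\rho$ gives $h_F$.
\end{proof}

\section{Boundary-bulk map}

\subsection{Generalities}\label{gen-sec}
We recall the standard description of the objects in Theorem A. Suppose that $w$ vanishes at its critical points. Then bimodules over the dg category $\MF(w)$ correspond to quasicoherent factorizations of $\tilde w$ on $X\times X$. Under this correspondence, representable bimodules go to the objects $E'\boxtimes E^\vee$, the diagonal bimodule goes to $\OO_\De$, and the trace functor becomes $R\Gamma(X,\LD(-))$; see \cite[Sec.~3]{LP}, \cite{Pre} and \cite[Sec.~3]{Platt}. Hochschild homology is the trace of the diagonal, and the boundary-bulk map is the trace of the evaluation $\ev:E\boxtimes E^\vee\to\OO_\De$ (see \cite[Sec.~1]{PV}, \cite[Sec.~3.1]{KP}). Thus the boundary-bulk map is induced on hypercohomology by
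$$\tau_E=\LD(\ev):\sEnd(E)=E\ot E^\vee\to\LD\OO_\De.$$
The assumption on $w$ will not be used again.

On stalks, $\De^{-1}\OO_{X\times X}$ is a localization of $\OO^e$. So we may compute $\tau_E$ with bimodule factorizations, setting $\De^*K=\OO\ot_{\OO^e}K$ and writing the evaluation as
$$\ev:E\ot_kE^\vee\to\OO,\qquad e\ot\xi\mapsto\str(e\ot\xi)=(-1)^{|e||\xi|}\xi(e).$$
By a {\it resolution} of $K$ we mean a closed map $K'\to K$ that is invertible in the derived category. Any flat resolution, quasicoherent or not, computes $\LD K$. Indeed, if $Q$ is a fixed flat resolution of $\OO$ as a factorization of $-\tilde w$, then both maps
$$Q\ot_{\OO^e}K\longleftarrow Q\ot_{\OO^e}K'\longrightarrow\De^*K'$$
are quasi-isomorphisms.

\subsection{HKR-isomorphism}
By Lemma~\ref{res-lem}, we have $\LD\OO_\De=\De^*P_n(\OO)$. In this model the HKR-isomorphism is
$$I_{HKR}=\De^*h_\OO:\De^*P_n(\OO)\to\Om_w,\qquad a_0[a_1|\cdots|a_q]a\mapsto\frac1{q!}\,aa_0\,da_1\wedge\cdots\wedge da_q.$$
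The factor $1/q!$ is the one that makes $b_w$ correspond to $dw\wedge$.

Let us check that $I_{HKR}$ is a quasi-isomorphism. Its cone is a finite sum of graded pieces, with $\Om^q_X$ in degree $q$ and words of length $q$ in degree $q+1$. The differential is $\partial_-+\partial_+$, where $\partial_-$ lowers the degree by one and $\partial_+$, given by $b_w$ and $dw\wedge$, raises it by one. The classical HKR theorem \cite[Sec.~3.4]{Loday} says that the above formula identifies the Hochschild homology of $\OO_{X,x}$ with $\Om^\bullet_{X,x}$. So $\partial_-$ is acyclic on stalks. The lowest component of a cycle is killed by $\partial_-$, and hence can be removed by subtracting a boundary, at the cost of terms of higher degree. After finitely many steps the cycle becomes zero.

In \cite{LP,Platt,KP} the HKR-isomorphism is defined using the completion $\hat B$ of the bar resolution of $\OO$ along the diagonal. This gives the same morphism in $D(X)$. Indeed, $(\hat B_\bullet,b)$ also resolves $\OO$ \cite[Lemma 1.2]{Yek}, so its truncation $\hat P_n$ is a resolution by the proof of Lemma~\ref{res-lem}(i). The maps $P_n(\OO)\to\hat P_n\leftarrow\hat B$ commute with the augmentations and with the HKR formula.

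\subsection{Proof of Theorem A}
By Lemma~\ref{res-lem}, the map
$$P_n(\ev):P_n(E)\ot_kE^\vee=P_n(E\ot_kE^\vee)\to P_n(\OO)$$
lifts $\ev$ to flat resolutions. Hence $\tau_E=\De^*P_n(\ev)\circ(\epsilon\ot\id)^{-1}$. The square of complexes
$$\begin{CD}
P_n(E)\ot E^\vee @>{\De^*P_n(\ev)}>> \De^*P_n(\OO)\\
@V{h_E\ot\id}VV @VV{I_{HKR}}V\\
\Om_w\ot E\ot E^\vee @>{\id\ot\str}>> \Om_w
\end{CD}$$
commutes, since both paths send $a_0[a_1|\cdots|a_q]e\ot\xi$ to
$$\frac1{q!}\,\str(e\ot\xi)\,a_0\,da_1\wedge\cdots\wedge da_q.$$
By Lemma~\ref{key-lem}, we conclude that in $D(X)$,
$$I_{HKR}\circ\tau_E=(\id\ot\str)\circ\bigl(h_E\epsilon^{-1}\ot\id\bigr)=(\id\ot\str)\circ\bigl(\exp(\at(E))\ot\id\bigr).$$
The last morphism is $x\mapsto\str(\exp(\at(E))\cdot x)$. It remains to pass to hypercohomology.
\qed

\subsection{The abstract identification}\label{abs-sec}
The second identification in \cite[Sec.~2.3]{KP} is defined by letting $L^\vee$ act $n$ times on $\LD\OO_\De$ through the universal Atiyah class, symmetrizing, applying the canonical map $c:\LD\OO_\De\to\OO$, and dualizing. The universal Atiyah class is $\hatat(F)$ for the bimodule factorization $F=\OO$. So this identification is the composition
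$$I_{abs}:\LD\OO_\De\xrightarrow{\LD\exp(\at(\OO))}\Om_w\ot\LD\OO_\De\xrightarrow{\id\ot c}\Om_w.$$
By Lemma~\ref{key-lem}, the first arrow is $\LD(h_\OO\epsilon^{-1})$. The second is the value of the natural transformation $\LD\to\De^*$ on the bimodule $\Om_w\ot\OO$. Naturality with respect to $h_\OO$ gives $I_{abs}=\De^*h_\OO=I_{HKR}$.

\end{document}
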